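\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Symplectic torus bundles and angular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
A theorem of P.~J.~Kahn states that the fibrewise symplectic forms of a symplectic torus bundle
over a surface extend to a closed $2$-form on the total space exactly when the characteristic
class of the bundle is torsion. We give a short, elementary proof. The characteristic class is
expressed through the local angular forms $(dx,dy)$ of the bundle. One implication then follows by
averaging over the fibres, and the other by patching with a partition of unity. The argument uses
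no spectral sequence, no duality theorem and no reduction of the structure group, and it treats
all bases at once.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\sigma$ be a symplectic form on $T^{2}=\R^{2}/\Z^{2}$. By a \emph{symplectic torus bundle} we
mean a smooth fibre bundle $\xi:T^{2}\rightarrow E\overset{p}{\rightarrow}B$ whose transition maps
preserve $\sigma$. Each fibre $F_{b}=p^{-1}(b)$ then inherits a symplectic form $\sigma_{b}$, and
we ask whether $E$ carries a \emph{closed} $2$-form $\beta$ with
\begin{equation}\label{E:main}
\beta|F_{b}=\sigma_{b}\qquad\text{for every } b\in B.
\end{equation}
Thurston~\cite{Th} showed that this is a cohomological question: it is enough that the class of
$\sigma_{b}$ extend over $E$. For closed surface fibres of any other genus, a multiple of the
Euler class of the vertical tangent bundle is such an extension~\cite[Chapter~6]{MS}. For tori
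there may be none, as the Hopf bundle $S^{1}\times S^{3}\rightarrow S^{2}$ shows.
Kahn~\cite{Ka} found the exact condition when $B$ is a surface. Our purpose is to give a simple
proof of his theorem.

\subsection{The results}

The groups $\Lambda_{b}=\pi_{1}(F_{b})=H_{1}(F_{b};\Z)$ form a local system $\Lambda$ on $B$,
written $\Z^{2}_{\rho}$ in~\cite{Ka}. We put $V=\Lambda\otimes\R$, a flat vector bundle whose
transition matrices lie in $SL(2,\Z)$. The \emph{characteristic class}
$c(\xi)\in H^{2}(B;\Lambda)$ is the primary obstruction to a section of
$\xi$~\cite[Part~III]{St}; its definition is recalled in \S\ref{s:cocycle}. We denote its image in
$H^{2}(B;V)$ by $c_{\R}(\xi)$.

\begin{remark}
In~\cite{Ka} this class is introduced through the classification of bundles and is then used as
the obstruction to a section. The two descriptions agree, up to a sign that does not matter here.
Indeed, the universal fibration consists of vertical paths issuing from the zero section of the
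classifying space~\cite{Ro}. So a partial section of $\xi$ amounts to a partial deformation of its
classifying map into the zero section. The classification plays no part below.
\end{remark}

\begin{theorem}[Kahn]\label{T:main}
Let $\xi$ be a symplectic torus bundle over a connected surface $B$. There is a closed $2$-form
$\beta$ on $E$ satisfying~\eqref{E:main} if and only if $c(\xi)$ has finite order in
$H^{2}(B;\Lambda)$. When this holds and $B$ is compact and orientable, $\beta$ may be taken to be
symplectic.
\end{theorem}

The surface may be non-orientable, non-compact, or have boundary. We deduce the theorem from the
following statement, in which $B$ is unrestricted.

\begin{prop}\label{P:real}
Let $\xi$ be a symplectic torus bundle over any smooth manifold $B$. There is a closed $2$-form
$\beta$ on $E$ satisfying~\eqref{E:main} if and only if $c_{\R}(\xi)=0$.
\end{prop}

In particular, the dimension of the base is irrelevant.

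\begin{cor}\label{C:higher}
Let $\xi$ be a symplectic torus bundle over a compact symplectic manifold. Then $E$ has a
symplectic form satisfying~\eqref{E:main} if and only if $c(\xi)$ has finite order.
\end{cor}

Kahn's proof turns the problem into the vanishing of a differential $d_{2}$ in the Serre spectral
sequence. He evaluates this differential by applying a construction of Huebschmann to a
rationalized Heisenberg group, and he treats $S^{2}$, $\R P^{2}$ and non-closed surfaces
separately. For closed orientable $B$, the criterion can also be extracted from the work of
Geiges~\cite{Ge} and Walczak~\cite{Wa}, as Kasuya and Noda~\cite{KN} observe. Alternatively, in
that case, it follows from Poincar\'{e} duality in $E$ and the identification of the transgression
with the obstruction class (cf.~\cite{Hi}). The shortest route we know in the literature that
covers every surface has three steps. One reduces the structure group to the affine group by the
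theorem of Earle and Eells~\cite{EE}, applies Baraglia's computation of $d_{2}$ for affine torus
bundles~\cite[Proposition~3.3]{Ba} (see also~\cite[Lemma~2.2.8]{Si}), and finishes with Thurston's
criterion.

The proof given here quotes none of these results. Its tools are the Poincar\'{e} lemma,
integration over the fibre and a partition of unity, and the individual devices are classical.
The cocycle of \S\ref{S:angular} is modelled on the \v{C}ech description of the Euler class of a
circle bundle~\cite[\S\S6,\,11]{BT} and of the twisted Chern class of an affine
bundle~\cite[\S3.1]{Ba}. The averaging in \S\ref{s:average} is the usual transfer argument. The
product of two $1$-forms in \S\ref{s:patch} takes the place of the Leibniz rule for $d_{2}$. The
last step of \S\ref{s:patch} and the argument of \S\ref{s:nondeg} are Thurston's, and we give them
in full. The saving comes from allowing the differences of angular coordinates to be functions on
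$E$ rather than on $B$. Such functions exist without any reduction of the structure group, and
when $\beta$ exists it can be used to average them down to $B$.

\subsection{Reformulating the torsion condition}\label{s:torsion}

If $B$ is a compact manifold or a connected surface, then
\begin{equation}\label{E:torsion}
c(\xi)\text{ has finite order}\quad\Longleftrightarrow\quad c_{\R}(\xi)=0.
\end{equation}
For compact $B$, the simplicial cochains of a finite triangulation give
$H^{2}(B;V)=H^{2}(B;\Lambda)\otimes\R$, and~\eqref{E:torsion} follows. A non-compact connected
surface is homotopy equivalent to a graph, so both groups vanish. Thus the first assertion of
Theorem~\ref{T:main} is a special case of Proposition~\ref{P:real}.

\section{An interpretation of the characteristic class in terms of angular forms}\label{S:angular}

Multiplying $\sigma$ by a non-zero constant affects neither $c(\xi)$ nor the existence of $\beta$.
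We therefore assume that $\sigma$ is cohomologous to $dx\wedge dy$. Each fibre, oriented by
$\sigma_{b}$, then has area one.

\subsection{The obstruction cocycle}\label{s:cocycle}

Triangulate $B$ so finely that the closed star of each vertex $i$ lies in an open set $W_{i}$ over
which $\xi$ has a symplectic trivialization. Let $(x_{i},y_{i}):p^{-1}(W_{i})\rightarrow T^{2}$ be
its fibre coordinates. Write $U_{i}$ for the open star of $i$, and set $U_{ij}=U_{i}\cap U_{j}$.
Indices that occur together are always vertices, not necessarily distinct, of a common simplex.
The sets $U_{i}$ and $U_{ij}$ are then contractible.

If $S\subseteq W_{i}$ is contractible, the inclusions of the fibres identify every $\Lambda_{b}$,
$b\in S$, with $H_{1}(p^{-1}(S);\Z)$. So a loop $\gamma$ lying over $S$ determines a constant
section $[\gamma]$ of $\Lambda$ over $S$.

Choose a section $s$ of $\xi$ over the $1$-skeleton. Let $\gamma_{ij}$ be the path traced by $s$
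along the edge from $i$ to $j$, taken to be constant if $i=j$. By definition, $c(\xi)$ is the
class of the simplicial cocycle
\[
c_{ijk}=[\gamma_{ij}\gamma_{jk}\gamma_{ik}^{-1}].
\]
Hence $c_{\R}(\xi)=0$ if and only if there are \emph{constant} sections $t_{ij}$ of $V$ over
$U_{ij}$ with
\begin{equation}\label{E:t}
t_{ij}+t_{jk}-t_{ik}=c_{ijk}.
\end{equation}
(Taking $i=j=k$ and then $k=i$ shows that any solution is an alternating cochain.)

\subsection{Angular forms}

The trivialization over $W_{i}$ identifies $V$ with $\R^{2}$, so that
\[
\theta_{i}=(dx_{i},dy_{i})
\]
is a closed $1$-form on $p^{-1}(W_{i})$ with values in (the pullback of) $V$. Its integral along a
path is the total change in the two angles. Consequently,
\begin{equation}\label{E:period}
\int_{\gamma}\theta_{i}=[\gamma]
\end{equation}
for every loop $\gamma$ lying over a contractible subset of $W_{i}$.

\begin{lemma}\label{L:u}
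There are smooth $V$-valued functions $u_{ij}$ on $p^{-1}(U_{ij})$ such that
\begin{equation}\label{E:u}
du_{ij}=\theta_{i}-\theta_{j},\qquad u_{ij}+u_{jk}-u_{ik}=c_{ijk}.
\end{equation}
\end{lemma}

\begin{proof}
The closed simplices containing both $i$ and $j$ form a contractible set $S$, with
$U_{ij}\subseteq S\subseteq W_{i}\cap W_{j}$. For $e\in p^{-1}(U_{ij})$, define
\[
u_{ij}(e)=\int_{\gamma_{ij}}\theta_{i}+\int_{\lambda}(\theta_{i}-\theta_{j}),
\]
where $\lambda$ is a path over $S$ from $s(j)$ to $e$. By~\eqref{E:period}, the choice of
$\lambda$ is immaterial. So $u_{ij}$ is a primitive of $\theta_{i}-\theta_{j}$.

Now let $p(e)\in U_{i}\cap U_{j}\cap U_{k}$. Then $p(e)$ lies in a closed simplex containing $i$,
$j$ and $k$. Choose a path $\mu$ over this simplex from $s(k)$ to $e$. Compute $u_{jk}(e)$ and
$u_{ik}(e)$ with $\lambda=\mu$, and $u_{ij}(e)$ with $\lambda=\gamma_{jk}\mu$. In the sum
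$u_{ij}+u_{jk}-u_{ik}$ the integrals over $\mu$ cancel, leaving
\[
\int_{\gamma_{ij}}\theta_{i}+\int_{\gamma_{jk}}(\theta_{i}-\theta_{j})
+\int_{\gamma_{jk}}\theta_{j}-\int_{\gamma_{ik}}\theta_{i}
=\int_{\gamma_{ij}\gamma_{jk}\gamma_{ik}^{-1}}\theta_{i}=c_{ijk}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

By Lemma~\ref{L:u}, equation~\eqref{E:t} always has a solution in functions on $E$. We show that
it has a solution in constants exactly when $\beta$ exists. This is Proposition~\ref{P:real}.

\subsection{Averaging: if $\beta$ exists, then $c_{\R}(\xi)=0$}\label{s:average}

Let $p_{*}$ denote integration over the fibre. It lowers degrees by two and commutes with $d$,
since the fibres are closed and oriented (cf.~\cite[\S6]{BT}). For a $V$-valued form $\alpha$ on
$p^{-1}(U)$, with $U$ open in $B$, define its average, a $V$-valued form on $U$, by
\[
A(\alpha)=p_{*}(\alpha\wedge\beta).
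\]
Since $\beta$ is closed, $A$ commutes with $d$. Since $\int_{F_{b}}\beta=1$, it fixes constants.

Thus $A(\theta_{i})$ is a closed $1$-form on the contractible set $U_{i}$, say
$A(\theta_{i})=df_{i}$. Put
\[
t_{ij}=A(u_{ij})-f_{i}+f_{j}.
\]
Applying $A$ to the two equations~\eqref{E:u}, we find that $dt_{ij}=0$ and that
$t_{ij}+t_{jk}-t_{ik}=c_{ijk}$. So the $t_{ij}$ are constants solving~\eqref{E:t}.

\subsection{Patching: if $c_{\R}(\xi)=0$, then $\beta$ exists}\label{s:patch}

Let constants $t_{ij}$ solve~\eqref{E:t}. The functions $v_{ij}=u_{ij}-t_{ij}$ then satisfy
$v_{ij}+v_{jk}=v_{ik}$. Take a smooth partition of unity $\{\phi_{k}\}$ subordinate to
$\{U_{k}\}$, pulled back to $E$, and set $h_{i}=\sum_{k}\phi_{k}v_{ik}$ on $p^{-1}(U_{i})$. Then
$h_{i}-h_{j}=v_{ij}$, so $dh_{i}-dh_{j}=\theta_{i}-\theta_{j}$. Hence
\[
\theta=\theta_{i}-dh_{i}
\]
is a globally defined, closed, $V$-valued $1$-form on $E$.

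Write $\theta=(\theta',\theta'')$ in the $i$-th trivialization. The transition matrices of $V$
have determinant one, so
\[
\omega=\theta'\wedge\theta''
\]
does not depend on $i$ and is a closed $2$-form on $E$. On $p^{-1}(U_{i})$, the forms $\theta'$
and $\theta''$ differ from $dx_{i}$ and $dy_{i}$ by exact forms. So $\omega$ is cohomologous there
to $dx_{i}\wedge dy_{i}$, and hence to $\sigma_{i}=(x_{i},y_{i})^{*}\sigma$. Write
$\sigma_{i}=\omega+d\alpha_{i}$, and define the closed form
\[
\beta=\omega+d\Bigl(\sum_{i}\phi_{i}\alpha_{i}\Bigr).
\]
Each $\phi_{i}$ is constant on fibres, so
$\beta|F_{b}=\sum_{i}\phi_{i}(b)\,\sigma_{i}|F_{b}=\sigma_{b}$. This proves
Proposition~\ref{P:real} and, by~\eqref{E:torsion}, the first assertion of Theorem~\ref{T:main}.

\subsection{Non-degeneracy}\label{s:nondeg}

Suppose finally that $B$ is a compact orientable surface, with area form $\nu$. For every constant
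$K$, the form $\beta+Kp^{*}\nu$ is closed and satisfies~\eqref{E:main}, and
\[
(\beta+Kp^{*}\nu)^{2}=\beta^{2}+2K\,\beta\wedge p^{*}\nu .
\]
The form $\beta\wedge p^{*}\nu$ vanishes nowhere, because $\beta$ restricts to an area form on
each fibre. As $E$ is compact, $\beta+Kp^{*}\nu$ is symplectic for large $K$. The proof of
Theorem~\ref{T:main} is complete.\hfill$\square$

\section{Proof of the corollary}\label{S:cor}

\noindent\emph{Proof of Corollary~\ref{C:higher}}: By Proposition~\ref{P:real}
and~\eqref{E:torsion}, a closed form $\beta$ satisfying~\eqref{E:main} exists exactly when
$c(\xi)$ has finite order. Let $\nu$ be the symplectic form of $B$, and let $\dim B=2m$. Then
$(\beta+Kp^{*}\nu)^{m+1}$ is a polynomial in $K$ whose leading coefficient
$(m+1)\,\beta\wedge p^{*}\nu^{m}$ vanishes nowhere. We conclude as in
\S\ref{s:nondeg}.\hfill$\square$

\end{document}
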